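\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Kbar}{\overline{K}}
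\newcommand{\Kbr}{\breve{K}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Conductors in $p$-adic Lie towers]{Sen theory and conductors in $p$-adic Lie towers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Qp$ be a finite extension with ramification index $e$, and let $(X_n)$ be a tower of curves over $K$, of genera $g_n\to\infty$, whose geometric Galois group is a $p$-adic Lie group. Suppose that inertia acts through an infinite group on a fibre of the tower. We prove that the Jacobian of $X_n$ has conductor exponent $2g_n(ne+O(1))$, and that the different of the field of stable reduction of $X_n$ has valuation $ne+O(1)$. In the remaining case these numbers are $O(g_n)$ and $O(1)$. This is the analogue for curves of Sen's theorem on ramification in $p$-adic Lie extensions of local fields.
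\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the growth of conductors in $p$-adic Lie towers of curves. The formula is given in \S\ref{s11}. Its proof combines Sen theory with two results about a single curve, which we describe in \S\ref{s12}.

\subsection{Towers of curves and their conductors}\label{s11}

Sen \cite{Sen72} proved Serre's conjecture that the ramification filtration of a $p$-adic Lie extension agrees with its Lie filtration up to a bounded shift. In particular, if the extension is infinitely ramified, the different of its $n$-th layer has valuation $ne+O(1)$, whatever the Lie group is. For a curve, the role of the discriminant is played by the conductor of the Jacobian. The conductor at $p$ of a cover of $p$-power degree is hard to compute, because the stable model of such a cover is rarely known. We show that a law of the same shape holds nevertheless.

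\begin{notation}
\begin{enumerate}
\item Let $K/\Qp$ be a finite extension with uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$, and put $e=v(p)$. Let $G_K^w$ be the ramification groups of $G_K=\Gal(\Kbar/K)$ in the upper numbering. Let $\Kbr$ be the completion of the maximal unramified extension $K^{\mathrm{ur}}$.
\item A \emph{curve} is smooth, projective and geometrically connected. For a curve $Y/K$ of genus $g$, let $H(Y)$ be the rational $\ell$-adic Tate module of its Jacobian, where $\ell\ne p$. Its \emph{slopes} $u_1,\dots,u_{2g}\ge0$ are defined by
\[ \dim H(Y)^{G_K^w}=\#\{i: u_i<w\}\qquad (w>0). \]
Put $\Sw(Y)=\sum u_i$ and $u(Y)=\max u_i$. The conductor exponent $a(Y)$ of the Jacobian satisfies $0\le a(Y)-\Sw(Y)\le 2g$.
\item For $g\ge2$, let $d(Y)$ be the valuation $v$ of the different of the smallest extension of $\Kbr$ over which $Y$ has stable reduction.
\end{enumerate}
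\end{notation}

\begin{defn}
Let $G$ be a compact $p$-adic Lie group. Let $G=G_0\supset G_1\supset\cdots$ be open normal subgroups such that $G_n=\exp(p^n\Lambda)$ for $n\gg0$, where $\Lambda$ is a lattice in the Lie algebra. A \emph{$p$-adic Lie tower} over a field $F$ of characteristic $0$ is a sequence of finite morphisms of curves over $F$
\[ \cdots\to X_2\to X_1\to X_0=X \]
such that:
\begin{enumerate}
\item all $X_n\to X$ are \'etale over one dense open subset $U\subset X$;
\item over $\overline F$ these covers are Galois, with groups compatibly identified with $G/G_n$;
\item the genus $g_n$ of $X_n$ tends to infinity.
\end{enumerate}
The deck transformations need not be defined over $F$. The \emph{fibre} at a closed point $x\in U$ is the profinite $G_F$-set $\cF_x=\varprojlim_n (X_n\times_X x)(\overline F)$.
\end{defn}

\begin{thm}\label{main}
Let $(X_n)$ be a $p$-adic Lie tower over $K$, and let $x\in U$ be a closed point.
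\begin{enumerate}
\item If the inertia group of $K$ acts on $\cF_x$ through an infinite group, then
\[ a(X_n)=2g_n\bigl(ne+O(1)\bigr),\qquad u(X_n)=ne+O(1),\qquad d(X_n)=ne+O(1). \]
\item Otherwise $a(X_n)=O(g_n)$, and $u(X_n)$ and $d(X_n)$ are bounded.
\end{enumerate}
The estimates for $a(X_n)$ also hold for $\Sw(X_n)$.
\end{thm}

There is no assumption on $p$, on $G$, or on the reduction of $X$. The tower need not be of geometric origin, or even Hodge--Tate. Over a number field we obtain the following formula.

\begin{cor}\label{global}
Let $(X_n)$ be a $p$-adic Lie tower over a number field $F$, and suppose that $\cF_x$ is unramified at almost all primes. Let $\Sigma$ be the set of primes $\mathfrak p\mid p$ whose inertia groups act on $\cF_x$ through infinite groups. Then the norm $N_n$ of the conductor of the Jacobian of $X_n$ satisfies
\[ \frac{\log N_n}{2g_n}=n\log p\sum_{\mathfrak p\in\Sigma}[F_{\mathfrak p}:\Qp]+O(1). \]
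\end{cor}

\begin{rem}
Case (1) occurs whenever inertia acts on $G$ through an infinite group. Examples are the curves $y^{p^n}=h(t)$, with $h$ separable of degree at least $2$, and the pullbacks of multiplication by $p^n$ under an Abel--Jacobi embedding of a curve of genus at least $2$. It also occurs for every tower that is Galois over $K$ and whose local system has a nonzero Sen weight. Case (2) occurs for towers that extend to \'etale covers of a smooth proper model of $X$.
\end{rem}

\begin{rem}
We compare the theorem with earlier work.
\begin{enumerate}
\item For quotients of Fermat curves, the problem is Weil's question about the conductors of Jacobi sum Hecke characters. Coleman--McCallum \cite{CM88} treat it by computing stable models. For modular and Shimura curves, the conductors can be read off from local-global compatibility \cite{Car86}. We know of no earlier asymptotic formula for a general tower.
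\item The bound of Brumer--Kramer \cite{BK94} for arbitrary abelian varieties gives
\[ a(X_n)\le 2g_n\bigl(ne\dim G+O(1)\bigr). \]
Thm.~\ref{main} removes the factor $\dim G$ and gives the matching lower bound.
\item Wild monodromy has been studied in depth for covers with cyclic Sylow $p$-subgroups, see \cite{LM06,Obu12}. In equal characteristic, Leal \cite{Lea} and Hu \cite{Hu} bound the slopes of the cohomology of a sheaf from above by its ramification along a semistable fibre.
\item Keller--Pagano \cite{KP} use the Golod--Shafarevich method to construct towers of curves with $\log N_n=O(g_n)$. For the towers in Cor.~\ref{global}, this holds exactly when $\Sigma$ is empty.
\end{enumerate}
\end{rem}

\subsection{Splitting radii and ramified points}\label{s12}

The upper bound comes from Thm.~\ref{homotopy}. Roughly, it says that if a cover of $\PP^1$ splits over all discs of radius $|\pi|^w$, then $G_K^{w+c}$ acts on its stable reduction by deck transformations, and these can be read off from one fibre. Kummer theory shows that $X_n$ splits over discs of radius $|p|^{n+c}$. Sen's theorem controls the fibre.

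For the lower bound, we must show that most of the $2g_n$ slopes are close to $ne$. If inertia acts on $G$ through an infinite group, this follows from an estimate for characters. Otherwise we may assume that the tower is Galois over $\Kbr$. Let $\LL$ be the associated local system. The logarithmic derivatives of its Kummer classes on shrinking discs about a point $z$ converge to a Galois invariant operator
\[ \theta(z)\in \End(\LL_z)\otimes C(-1), \]
the geometric Sen operator. If $1$ is not a Sen weight of $\End(\LL)$, then $\theta$ vanishes. The whole tower then splits over discs of a fixed radius, and Thm.~\ref{homotopy} describes the action of inertia. If $1$ is a Sen weight, we show that every point of $X_n$ above $U$ has different at least $ne-c$. The following result then applies.

\begin{thm}[cf.\ \S\ref{secpoints}]\label{points}
Let $Y/K$ be a curve of genus $g\ge2$, and let $b\ge1$ be an integer. Suppose that for all but finitely many closed points $y\in Y$, the different of $K(y)/K$ has valuation at least $b+1$. Then
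\[ \sum_{i=1}^{2g}\max(b-u_i,0)\le (e+2)(2g-2)+2b. \]
\end{thm}

\subsection{Structure of the paper}
In \S\ref{secfields} we collect estimates for local fields, and in \S\ref{secdisc} we study local systems on discs. The two results on a single curve are proved in \S\ref{sechomotopy} and \S\ref{secpoints}. They are applied to towers in \S\ref{sectowers}.

\subsection{Notations and conventions}
We write $C$ for the completion of $\Kbar$, and $v_p=v/e$. The cyclotomic character $\chi$ has Sen weight $1$. By \cite[Thm.~6]{Sen80}, a $p$-adic representation $W$ of $G_K$ has $1$ as a Sen weight if and only if $(W\otimes C(-1))^{G_K}\neq0$. Radii of discs lie in $|C^\times|$. The letter $c$ denotes a positive integer that may change from line to line. Like the constants in $O(\cdot)$, it may depend on the tower but not on $n$.

\section{Ramification of local fields}\label{secfields}

In this section, $K$ denotes any complete discretely valued field of mixed characteristic $(0,p)$ with algebraically closed residue field. We compare breaks with differents. We then show that an approximate period of $\chi$ forces a large different.

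\subsection{Breaks and differents}

Let $E/K$ be an extension of degree $m$. Put
\[ d(E/K)=v(\mathfrak D_{E/K}),\qquad u(E/K)=\inf\{w>0: G_K^w\subset G_E\}, \]
and $\delta(E/K)=d(E/K)-1+1/m$. The Herbrand function $\psi_{E/K}(w)=\int_0^w[G_K:G_K^sG_E]\,ds$ satisfies $G_E^{\psi_{E/K}(w)}=G_K^w\cap G_E$, and
\begin{equation}\label{herbrand}
\psi_{E/K}(w)=m\bigl(w-\delta(E/K)\bigr)\quad\text{for } w\ge u(E/K).
\end{equation}
See \cite[Ch.~IV]{Ser79}, and \cite[Appendice]{Del84} for extensions that are not Galois.

\begin{lem}\label{breaks}
We have $\psi_{E/K}(u(E/K))\le em$, and
\[ d(E/K)-1\le u(E/K)\le d(E/K)+e. \]
\end{lem}
\begin{proof}
Put $u=u(E/K)$ and $i=\psi_{E/K}(u)$. Since $u=\delta(E/K)+i/m$, it is enough to prove $i\le em$. We may assume $u>0$. Let $E_1$ be the fixed field of $G_K^uG_E$, so that $q=[E:E_1]>1$. The Herbrand functions of $E$ and $E_1$ agree on $[0,u]$, and \eqref{herbrand} applies to both at $w=u$. Hence
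\[ \frac{(q-1)i}{m}=\delta(E/K)-\delta(E_1/K)=v(\mathfrak D_{E/E_1})-\frac{q-1}{m}\le v(q)\le e(q-1). \]
The first inequality is the usual bound for the different \cite[Ch.~III, \S6]{Ser79}.
\end{proof}

\begin{thm}[Sen \cite{Sen72}]\label{sen}
Let $\rho:G_K\to\GL_r(\Zp)$ be continuous with image $A$. Let $A_n$ be the subgroup of elements congruent to $1$ modulo $p^n$, with $A_n=A$ for $n\le0$. There is $c$ such that $A_{n+c}\subset\rho(G_K^{ne})\subset A_{n-c}$ for all $n\ge0$.
\end{thm}

If $A$ is infinite, it has positive dimension, so that $[A_i:A_j]\ge p^{j-i-c}$ for $0\le i\le j$.

\subsection{Approximate periods}

\begin{lem}\label{period}
There is $c$, depending only on $K$, with the following property. Let $E/K$ be finite, and suppose that some $a\in C^\times$ satisfies
\[ \sigma(a)/a\equiv\chi(\sigma)\pmod{p^n}\qquad\text{for all }\sigma\in G_E. \]
Then $d(E/K)\ge ne-c$.
\end{lem}
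\begin{proof}
We may assume that $n$ is large. Put $m=\lceil n/2\rceil$, $M=E(\mu_{p^m})$ and $M'=E(\mu_{p^n})$. We first show that $v_p(\mathfrak D_{M'/M})\le3$.

Ax's theorem \cite{Ax70} says that if $v_p(\sigma a-a)\ge s$ for all $\sigma\in G_M$, then $v_p(a-a_0)\ge s-p/(p-1)^2\ge s-2$ for some $a_0\in M$. Applying it to $M$ and $M'$, we find $a_0\in M$ and $a_1\in M'$ with $a_0/a\equiv1 \bmod p^{m-2}$ and $a_1/a\equiv1\bmod p^{n-2}$. Write $a_1/a_0=1+p^{m-2}\beta$ with $\beta\in\OO_{M'}$. For $\sigma\in G_M$ we have $\chi(\sigma)\equiv1\bmod p^m$. Since $2m\ge n$, the hypothesis gives
\begin{equation}\label{cob}
p^{m-2}(\sigma\beta-\beta)=\chi(\sigma)-1+p^{n-2}\beta'\qquad\text{with }\beta'\in\OO_{M'}.
\end{equation}
The extension $M'/M$ is cyclic, say of degree $p^i$, and we may assume $i>0$. Let $\sigma$ lift a generator, so that $v_p(\chi(\sigma)-1)=n-i$. Taking the trace of \eqref{cob} to $M$ gives $v_p(\Tr\beta')=2$. If $p^3$ divided $\mathfrak D_{M'/M}$, it would divide the trace of every integer of $M'$. This proves the bound on $\mathfrak D_{M'/M}$.

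Now $d(M'/K)\ge d(K(\mu_{p^n})/K)\ge ne-c$. Hence $d(M/K)\ge ne-c$, and $u(M/K)\ge ne-c$ by Lem.~\ref{breaks}. But $u(M/K)$ is the maximum of $u(E/K)$ and $u(K(\mu_{p^m})/K)$, and the latter is at most $me+e$. So $u(E/K)\ge ne-c$ for large $n$, and we apply Lem.~\ref{breaks} again.
\end{proof}

\section{Kummer theory and the Sen operator}\label{secdisc}

In this section we estimate the radius on which a $\Zp$-local system becomes trivial modulo $p^n$. The general estimate loses one factor $|p|$ for each power of $p$. When the Sen operator vanishes, the total loss is bounded.

\subsection{Splitting radii}

Let $\DD$ be a closed disc over $C$ of radius $r$, with coordinate $t$. For $z\in\DD(C)$, let $\DD(z,s)$ be the closed disc about $z$ of radius $|p|^sr$. Since $\mathrm{Pic}(\DD)=0$, we have $H^1(\DD,\mu_{p^k})=\OO(\DD)^\times/p^k$.

Let $\LL$ be a local system of finite free $\Zp$-modules on $\DD$ that is trivial modulo $p^k$. Write its monodromy at $z$ as $1+p^k\kappa$. Modulo $p^k$, the map $\kappa$ is a homomorphism, hence an element
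\[ \kappa_{\DD,k}\in \End(\LL_z)(-1)\otimes\OO(\DD)^\times/p^k. \]
After choosing a basis of $\LL/p^k$ and a generator of $\Zp(1)$, it becomes a matrix of Kummer classes that does not depend on $z$.

\begin{lem}\label{split}
If $k\ge3$, then $\LL$ is trivial modulo $p^{k+j}$ on $\DD(z,j+2)$ for all $j\ge0$.
\end{lem}
\begin{proof}
On each disc about $z$, use a coordinate $t$ that vanishes at $z$ and has norm $1$. Every Kummer class is represented by a unit in $1+t\OO_C\langle t\rangle$. Say that a disc has property $P(k)$ if $\LL/p^k$ is trivial on it and the entries of $\kappa\bmod p^2$ are represented by units in $1+p^2t\OO_C\langle t\rangle$. The disc $\DD(z,2)$ has property $P(k)$. It suffices to show that shrinking by the factor $|p|$ turns $P(k)$ into $P(k+1)$.

Under $P(k)$, an entry of $\kappa\bmod p^3$ is represented by $\xi\zeta^{p^2}$, where $\xi\in1+p^2t\OO_C\langle t\rangle$ and $\zeta\in1+t\OO_C\langle t\rangle$. Substitute $t=pt'$. Then $\xi\in1+p^3t'\OO_C\langle t'\rangle$, so $\xi=\xi_1^p$ with $\xi_1\in1+p^2t'\OO_C\langle t'\rangle$. Also $\zeta^p\in1+p^2t'\OO_C\langle t'\rangle$. On the smaller disc the entry is the class of $(\xi_1\zeta^p)^p$. Thus $\kappa$ is divisible by $p$ there, and the entry of $\kappa/p\bmod p^2$ is the class of $\xi_1\zeta^p$.
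\end{proof}

\subsection{The Sen operator}

\begin{construction}\label{theta}
Keep the notation above, with $k\geq 3$. A unit $\xi$ on $\DD$ satisfies $|\xi'/\xi|\le1/r$, where $\xi'=d\xi/dt$. Applying $\xi\mapsto p^k\xi'(z)/\xi(z)$ to $\kappa_{\DD,k}$ therefore gives an element
\[ \theta_{\DD,k}(z)\in\End(\LL_z)\otimes C(-1), \]
well defined up to an error of norm at most $|p|^{2k}/r$.

Suppose that $\LL$ is trivial modulo $p^{k'}$, with $k'\ge k$, on a subdisc $\DD'\ni z$ of radius $r'$. The restriction of $\kappa_{\DD,k}$ is then $p^{k'-k}\kappa_{\DD',k'}$ modulo $p^k$. So $\theta_{\DD,k}(z)$ and $\theta_{\DD',k'}(z)$ differ by at most $|p|^{2k}/r'$. By Lem.~\ref{split} we can form $\theta_j=\theta_{\DD(z,j+2),k+j}(z)$, and $|\theta_{j+1}-\theta_j|\le|p|^{2k+j-3}/r$. Hence $\theta(z)=\lim_j\theta_j$ exists, and
\begin{equation}\label{approx}
|\theta(z)-\theta_{\DD,k}(z)|\le|p|^{2k-3}/r.
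\end{equation}
\end{construction}

\begin{rem}
This is an elementary version of the Higgs field, or geometric Sen operator, of \cite{Fal05,LZ17}. We do not need to compare the constructions.
\end{rem}

\begin{prop}\label{flat}
Let $U$ be an open subset of a curve over $K$, let $t\in\OO(U)$, and let $\LL$ be a $\Zp$-local system on $U$. Suppose that $1$ is not a Sen weight of $\End(\LL_z)$ for any closed point $z\in U$. Let $\DD\subset U_C^{\mathrm{an}}$ be an affinoid open that $t$ maps isomorphically onto a closed disc. If $\LL/p^7$ is trivial on $\DD$, then $\LL$ is trivial on $\DD(z_0,1)$ for every $z_0\in\DD(C)$.
\end{prop}
\begin{proof}
We claim that if $\LL/p^k$ is trivial on such a disc $\DD$, with $k\ge7$, then $\LL/p^{k+1}$ is trivial on $\DD(z_0,p^{6-k})$. This suffices, because $\sum_{k\ge7}p^{6-k}\le1$.

Let $z\in\DD(C)$ be algebraic over $K$. The group $G_{K(z)}$ preserves each disc $\DD(z,s)$, since that disc is the unique section of $t$ through $z$ over a disc centred at $t(z)$. As $\LL$ and $t$ are defined over $K$, this group fixes each $\theta_j$ up to its ambiguity, which tends to $0$. So it fixes $\theta(z)$, and the hypothesis on the weights gives $\theta(z)=0$.

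Rescale $t$ so that $\DD$ is the unit disc and $z_0=0$. Let $\xi$ represent an entry of $\kappa_{\DD,k}$, with $\xi(0)=1$. By \eqref{approx}, we have $|\xi'/\xi|\le|p|^{k-3}$ at all algebraic points, hence on $\DD$. Thus $\log\xi=\sum_{i\geq1} b_it^i$ with $v_p(ib_i)\ge k-3$. For $v_p(t)\ge p^{6-k}$ we get
\[ v_p(b_it^i)\ge k-3-v_p(i)+ip^{6-k}\ge3. \]
So $\xi$ is the $p$-th power of $\exp(p^{-1}\log\xi)$ on $\DD(z_0,p^{6-k})$. This proves the claim.
\end{proof}

\section{Splitting radii and stable reduction}\label{sechomotopy}

In this section, $K$ is again complete of mixed characteristic with algebraically closed residue field $k$. We show that the splitting radius of a cover controls the action of $G_K$ on its stable reduction.

\subsection{Split covers}

Let $S\subset\OO_K$ be finite and nonempty, and let $\Omega=\mathbb A^1\smallsetminus S$, with coordinate $t$. Fix a radius $\varepsilon\le1$. The open discs
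\[ D_\varepsilon(z)=\{t:|t-z|<\varepsilon|z-a|\text{ for all }a\in S\},\qquad z\in\Omega(C), \]
form a partition of $\Omega(C)$. Let $Y/K$ be a curve of genus at least $2$, and let $f:Y\to\PP^1$ be finite and \'etale over $\Omega$. Put $Y^\circ=f^{-1}(\Omega)$, and call the remaining points of $Y$ \emph{cusps}.

\begin{defn}
We say that $f$ is \emph{$\varepsilon$-split} if the preimage of each $D_\varepsilon(z)$ is a disjoint union of copies of $D_\varepsilon(z)$. These copies are called \emph{sheets}.
\end{defn}

\begin{lem}\label{taylor}
Suppose that $f$ is $\varepsilon$-split. Let $B$ be a reduced rigid space over $C$, and let $t_1,t_2:B\to\Omega_C^{\mathrm{an}}$ satisfy $t_2(\beta)\in D_\varepsilon(t_1(\beta))$ for all $\beta\in B(C)$. Then matching the points that lie on the same sheet defines an isomorphism $t_1^*Y^\circ\simeq t_2^*Y^\circ$ of covers of $B$.
\end{lem}
\begin{proof}
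Only analyticity needs proof. We may assume that $B$ is affinoid and that one $a\in S$ minimizes $|t_1-a|$ on all of $B$. Choose $\lambda\in C$ with $|\lambda|=\varepsilon$, and write $t_2=t_1+\lambda(t_1-a)h$. By the maximum principle, $\|h\|<r$ for some radius $r<1$.

Pull back $Y^\circ$ to $B\times\{|s|\le r\}$ along $t_1+\lambda(t_1-a)s$, and let $R$ be the resulting affinoid algebra. Put $B'=t_1^*Y^\circ$. By \'etaleness, restriction to $s=0$ lifts uniquely to an $\OO(B)[s]$-algebra map $R\to\OO(B')[[s]]$, say $\phi\mapsto\sum\phi_js^j$. At each point of $B'$, this is the Taylor series of $\phi$ on a sheet. Hence $\|\phi_j\|r^j\le\|\phi\|$ for the supremum norms, and we may substitute $s=h$.
\end{proof}

The next lemma is well known.

\begin{lem}\label{hyp}
The image of a morphism $h$ from a closed disc $Z$ to $Y_C^{\mathrm{an}}$ lies in one residue class of the stable model.
\end{lem}
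\begin{proof}
We use Berkovich spaces, and assume that $h$ is not constant. Let $\mathcal V$ be the set of points of $Y_C^{\mathrm{an}}$ given by the components of the stable reduction. Its complement is the disjoint union of the residue classes, so it suffices to show that $h^{-1}(\mathcal V)$ is empty. If it is not, it is a finite set of Gauss points of subdiscs. Let $Z'$ be a minimal such subdisc, with Gauss point $\eta$.

The map $h$ induces a surjection from $\PP^1_k$ onto the normalization of the component $h(\eta)$. This component is therefore rational, and has at least three branches at nodes. One of them is the image of a point of $\mathbb A^1(k)$. By minimality, the corresponding open residue disc of $Z'$ maps into the open annulus of that node. A coordinate of the annulus has constant absolute value on this disc, so the image is relatively compact in the annulus. This is absurd, because its closure contains $h(\eta)$.
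\end{proof}

\subsection{The action of the ramification groups}

Fix $x\in\OO_K\smallsetminus S$ and $y\in Y(\Kbar)$ above $x$. Let $\Delta\le 1$ be the least distance between two distinct points of $S\cup\{x\}$.

\begin{thm}\label{homotopy}
Suppose that $f$ is $\varepsilon$-split. Let $w>0$ satisfy $|\pi|^{w+1}<\varepsilon\Delta$, and let $\sigma\in G_K^w$. Then there is a unique $\gamma\in\Aut(Y_{\Kbar}/\PP^1)$ with $\gamma(y)=\sigma(y)$. Moreover $\sigma$ and $\gamma$ act in the same way on the stable reduction of $Y$ and on $H(Y)$.
\end{thm}

We construct a family of curves over a disc that joins a uniformizer $\varpi$ to $\sigma(\varpi)$. This is the disc used by Abbes--Saito \cite{AS02} to describe ramification groups.

\begin{proof}
Uniqueness holds because $Y^\circ$ is geometrically connected and \'etale over $\Omega$. Decreasing $w$ slightly, we may assume that it is rational.

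By semistable reduction, there are a finite Galois extension $L/K$ and a regular strictly semistable model $\cY/\OO_L$ of $Y_L$ with the following properties. The map $f$ extends to a morphism $\cY\to\PP^1_{\OO_K}$. The cusps and $y$ are $L$-rational and have distinct reductions. Let $\varpi$ be a uniformizer of $L$ with minimal polynomial $P$ over $K$. Put $A=\OO_K[[T]]$, so that $\OO_L=A/(P)$.

\emph{Step 1 (the disc).} Let $s=\psi_{L/K}(w)>0$, and let $Z$ be the closed disc $v_L(T-\varpi)\ge s+1$ over $C$, where $v_L(\varpi)=1$. It contains $\varpi$ and $\sigma\varpi$, and $|T|=|\varpi|$ on it. By \cite[Ch.~IV, \S3, Lem.~3]{Ser79}, on $Z$ we have
\[ v(P(T))\ge\frac1{[L:K]}\sum_{\tau\in\Gal(L/K)}\min\bigl(v_L(\tau\varpi-\varpi),s+1\bigr)=w+1. \]
Hence $|P|<\varepsilon\Delta$ on $Z$.

\emph{Step 2 (the family).} Deformations of a nodal curve map formally smoothly to the deformations of its nodes \cite[\S1]{DM69}, and ample line bundles lift. So $\cY$ lifts to a flat projective $A$-scheme $\widetilde\cY$ with local equation $s_1s_2=T$ at each node. This scheme is regular. The normalization of its divisor $T=0$ is smooth and proper over $\OO_K$. Thus each component of $\cY_k$ is the restriction to $\cY$ of a unique component of that divisor. We also lift the cusps to sections over $A$.

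For $a\in S$, the divisor of $f-a$ on $\cY$ is a combination of cusps and components of $\cY_k$. Let $D_a$ be the same combination of their lifts. Cover $\widetilde\cY$ by finitely many small affine neighbourhoods $\cU_i$ of closed points $q_i$, such that every component of a $D_a$ that meets $\cU_i$ contains $q_i$. Choose equations $h_{a,i}$ of $D_a$ on $\cU_i$ that restrict to $f-a$ on $\cY$. Then
\begin{equation}\label{overlap}
h_{a,i}/h_{a,j}\in1+P\,\OO(\cU_i\cap\cU_j).
\end{equation}

Base change along $A\to\OO(Z)$ gives a smooth projective family of curves over $Z$, because $T$ is invertible on $Z$. Let $\cW$ be the complement of the cusps in its analytification. Let $\cW_i\subset\cW$ be the locus that specializes into $\cU_i$. Regular functions on $\cU_i$ are bounded by $1$ on $\cW_i$, and the $h_{a,i}$ are invertible there. The sets
\[ \cW_{a,i}=\{|h_{a,i}|\le|h_{b,i}|\text{ for all }b\in S\}\subset\cW_i \]
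form an admissible cover of $\cW$. On $\cW_{a,i}$ put $t_{a,i}=a+h_{a,i}$. We claim that
\begin{equation}\label{compatible}
|t_{a,i}-b-h_{b,i}|<\varepsilon|h_{b,i}|\quad\text{on }\cW_{a,i},\text{ for all }b\in S.
\end{equation}
Let $b\ne a$. The function $\phi=t_{a,i}-b-h_{b,i}$ restricts to $0$ on $\cY$. Suppose first that $f(q_i)\ne\infty$. Then $\phi$ is regular on $\cU_i$, so $|\phi|\le|P|<\varepsilon\Delta$. It follows that $|h_{b,i}|\ge|h_{a,i}-h_{b,i}|=|a-b|\ge\Delta$, which gives \eqref{compatible}. Suppose next that $f(q_i)=\infty$. Then $D_a=D_b\le0$ on $\cU_i$, so $\phi/h_{b,i}$ is regular. It is thus bounded by $|P|<\varepsilon$, as required.

\emph{Step 3 (a cover of the family).} By \eqref{compatible}, each $t_{a,i}$ maps $\cW_{a,i}$ to $\Omega$. By \eqref{overlap} and \eqref{compatible}, the values of two of these maps at a common point lie in the same disc $D_\varepsilon$. So Lem.~\ref{taylor} glues the covers $t_{a,i}^*Y^\circ$ to a finite \'etale cover $\cW'\to\cW$. The cocycle condition holds because it holds on points.

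For $\tau\in\Gal(L/K)$, the fibre of $\cW$ at $T=\tau\varpi$ is $Y^\circ_L\otimes_{L,\tau}C=Y^\circ_C$. All the maps $t_{a,i}$ equal $f$ on this fibre. Hence $\cW'$ restricts there to $Y_C^\circ\times_\Omega Y_C^\circ$.

Let $y'\in Y(L)$ be a point whose reduction in $\cY_k$ differs from those of the cusps. Lift it to a section of $\widetilde\cY$ over $A$, which lands in some $\cU_i$. We get a section $\tilde y':Z\to\cW$ with $\tilde y'(\varpi)=y'$ and $\tilde y'(\sigma\varpi)=\sigma(y')$. Each $h_{a,i}(\tilde y')$ is a power of $T$ times a unit of $A$, so it has constant absolute value on $Z$. Thus $\tilde y'$ lands in a single $\cW_{a,i}$.

For $y'=y$, the power of $T$ is $v_L(x-a)\geq0$, and so $t_{a,i}(\tilde y)\in x+PA$. This map takes values in $D_\varepsilon(x)$. Therefore $\tilde y^*\cW'$ is a split cover of $Z$.

\emph{Step 4 (a section of the cover).} In characteristic $0$, a finite \'etale cover of the complement of a divisor in a smooth rigid space extends to a finite cover of the whole space; see \cite{Lut93} and \cite[Thm.~1.6]{Han20}. By relative GAGA, $\cW'\to\cW$ is thus algebraic over $\OO(Z)$. By the homotopy exact sequence \cite[Exp.~XIII, \S4]{SGA1}, the fundamental group of the algebraic family is generated by those of the fibre at $\varpi$ and of the section $\tilde y$. Both fix the point $(y,y)$ of $\cW'$: the first because of the diagonal, and the second by Step~3. So the diagonal at $T=\varpi$ extends to a section $\nu:\cW\to\cW'$.

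At $T=\sigma\varpi$, the section $\nu$ is the graph of an endomorphism of $Y^\circ_C$ over $\Omega$. This has degree $1$, so we may write it as $\gamma^{-1}$ with $\gamma\in\Aut(Y_{\Kbar}/\PP^1)$. For $y'$ as in Step~3, the composite $\nu\circ\tilde y'$ gives a lift $Z\to Y_C^{\mathrm{an}}$ of $t_{a,i}(\tilde y')$ with
\[ \varpi\mapsto y',\qquad \sigma\varpi\mapsto\gamma^{-1}\sigma(y'). \]
For $y'=y$, this lift stays in one sheet over $D_\varepsilon(x)$, and both values lie above $x$. Hence $\gamma(y)=\sigma(y)$. For general $y'$, Lem.~\ref{hyp} shows that the two values have the same reduction in the stable model. The reductions of the points $y'$ are Zariski dense, so $\gamma^{-1}\sigma$ acts trivially on the stable reduction.

The graded pieces of the monodromy filtration of $H(Y)$ are determined by the stable reduction \cite[Exp.~IX]{SGA7}. So $\gamma^{-1}\sigma$ is unipotent on $H(Y)$. It also has finite order, since wild inertia has finite image and normalizes the finite group $\Aut(Y_{\Kbar})$. Hence it is trivial.
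\end{proof}

\section{Ramified points and Swan conductors}\label{secpoints}

In this section we prove Thm.~\ref{points}, so $K/\Qp$ is finite again. We detect the small slopes by twisting with a character and applying the conductor formula. Leal \cite{Lea} uses such twists to detect the largest slope.

\subsection{Conductors of characters}

We recall two results about Kato's Swan conductor of a character of a henselian discretely valued field \cite{Kat89}. For perfect residue fields it is the classical Swan conductor.

\begin{thm}[Borger \cite{Bor}; see also \cite{Sai21}]\label{borger}
Let $M$ be a complete discretely valued field and let $\eta$ be a character of $G_M$ of finite order. There is a complete extension $E/M$, of ramification index $1$ and with perfect residue field, that preserves the non-logarithmic conductor of $\eta$. In particular, $\Sw_M(\eta)\le\Sw_E(\eta)+1$.
\end{thm}

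\begin{thm}[{Kato \cite[Thm.~4.1]{Kat94}, Kato--Saito \cite[Cor.~8.3.8]{KS13}}]\label{KS}
Let $Y$ be a curve over $\Kbr$ and let $\eta$ be a character of $\pi_1(Y)$ of finite order. There is a regular projective model $\cY$ of $Y$, whose reduced special fibre $D=\sum D_i$ has simple normal crossings, on which $\eta$ is clean. Let $r_i$ be the Swan conductor of $\eta$ along $D_i$, let $R=\sum r_iD_i$, and let $\omega$ be the relative canonical divisor. Then
\[ \sum_j(-1)^j\Bigl(\Sw H^j(Y_C,\eta)-\Sw H^j(Y_C,\overline{\mathbb Q}_\ell)\Bigr)=-R\cdot(\omega+D+R). \]
\end{thm}

The clean model is not under our control. The next lemma makes this harmless.

\begin{lem}\label{intersection}
Let $\cY$ be a regular projective model of a curve of genus $g\ge2$ over $\Kbr$. Let $\Phi$ be its special fibre and let $D=\Phi_{\mathrm{red}}$. If $R$ is an integral vertical divisor with $R\le s\Phi$, then
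\[ R\cdot(\omega+D+R)\le(s+1)(2g-2). \]
\end{lem}
\begin{proof}
For an integral vertical divisor $B$, put $q(B)=B\cdot(\omega+B)$. Suppose that we contract an exceptional curve $E$, and that $B$ is the pullback of its image $B_0$ minus $jE$. Then $q(B)=q(B_0)-j(j-1)\le q(B_0)$. On the minimal regular model, $\omega$ is nef and $B^2\le0$. Hence $B\le s\Phi$ implies $q(B)\le s(2g-2)$. Also $q(D)\ge-2$, because $D$ is reduced and connected. Therefore
\[ 2R\cdot(\omega+D+R)=q(R)+q(R+D)-q(D)\le(2s+1)(2g-2)+2. \qedhere \]
\end{proof}

\subsection{From points to cohomology}

Let $Y$ and $b$ be as in Thm.~\ref{points}. Choose a dense affine open $Y^\circ\subset Y$ all of whose closed points satisfy the bound on the different.

\begin{lem}\label{greenberg}
Let $k'\supset\overline{\mathbb F}_p$ be algebraically closed, and let $K'=\Kbr\otimes_{W(\overline{\mathbb F}_p)}W(k')$. If $E/K'$ is finite and $Y^\circ(E)\ne\emptyset$, then $d(E/K')\ge b+1$.
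\end{lem}
\begin{proof}
For fixed $m,j,N$, consider the following data over an $\OO_K$-algebra $\OO$: an Eisenstein polynomial $P\in\OO[T]$ of degree $m$ whose discriminant is $\pi^j$ times a unit, and a point of $Y^\circ$ with coordinates in $\pi^{-N}\OO[T]/(P)$. After adding variables for the inverses of units, these data are the solutions of a finite system of polynomial equations over $\OO_K$. For suitable $m,j,N$, the field $E$ gives a solution in $\OO_{K'}$, with $d(E/K')=j/m$.

In Witt coordinates, the solutions modulo $p^i$ are the $k'$-points of a scheme of finite type over $\overline{\mathbb F}_p$. So there are solutions in $\OO_{K^{\mathrm{ur}}}/p^i$ for every $i$. By Greenberg's approximation theorem \cite{Gre66}, there is a solution in $\OO_{K^{\mathrm{ur}}}$. It defines an extension of $K^{\mathrm{ur}}$ whose different has valuation $j/m$, and which contains the residue field of a closed point of $Y^\circ$. Hence $j/m\ge b+1$.
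\end{proof}

\begin{proof}[Proof of Thm.~\ref{points}]
By class field theory for the finite unramified extensions of $K$, the finite order characters of $G_{\Kbr}$ with Swan conductor $b$ have infinitely many different restrictions to $G_K^b$. Choose such a character $\eta$ for which $H^1(Y_C,\overline{\mathbb Q}_\ell)\otimes\eta$ has no $G_K^b$-invariants. The slopes of this twist are then $\max(u_i,b)$. The twists of $H^0$ and $H^2$ each have Swan conductor $b$. So Thm.~\ref{KS}, applied to the pullback of $\eta$ to $Y_{\Kbr}$, gives
\begin{equation}\label{twist}
\sum_i\max(b-u_i,0)=2b+R\cdot(\omega+D+R).
\end{equation}

Let $D_i$ have multiplicity $m_i$ in the special fibre, and let $M$ be the completion of the function field along $D_i$. Choose $E/M$ as in Thm.~\ref{borger}. After a completed unramified extension, its residue field $k'$ is algebraically closed. Then $E$ has degree $m_i$ over the field $K'$ of Lem.~\ref{greenberg}, and $Y^\circ(E)\neq\emptyset$. By Lem.~\ref{greenberg} and Lem.~\ref{breaks}, we have $u(E/K')\ge b$. The character $\eta$ still has Swan conductor $b$ over $K'$. So Lem.~\ref{breaks} gives
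\[ r_i\le\Sw_E(\eta)+1\le\psi_{E/K'}(b)+1\le em_i+1\le(e+1)m_i. \]
Now apply Lem.~\ref{intersection} to \eqref{twist}, with $s=e+1$.
\end{proof}

\section{Conductors in towers}\label{sectowers}

We prove the upper bound of Thm.~\ref{main} in \S\ref{s61} and complete the proof in \S\ref{s62}. Number fields are treated in \S\ref{s63}.

\subsection{The upper bound}\label{s61}

The field of stable reduction of $X_n$ is cut out by the action of inertia on the semisimplification of $H(X_n)$. Its largest break is therefore $u(X_n)$, and $d(X_n)=u(X_n)+O(1)$ by Lem.~\ref{breaks}. So we only need to estimate slopes.

By \eqref{herbrand}, a fixed finite extension of $K$ with ramification index $m$ replaces each slope $u_i$ by $mu_i+O(1)$. We may therefore enlarge $K$. We may also replace $X$ by some $X_{n_0}$, because $\cF_x$ is the union of the fibres at the finitely many points of $X_{n_0}$ above $x$. We can thus assume that $x\in U(K)$, that $g_0\ge2$, and that $G$ is a uniform pro-$p$ group with $G_n=\exp(p^n\Lambda)$ for all $n\ge0$. Then $\Aut(G)$ is a closed subgroup of $\GL(\Lambda)$, and the logarithm is an $\Aut(G)$-equivariant bijection $G/G_n\to\Lambda/p^n\Lambda$ \cite[Ch.~4]{DDMS}. By Riemann--Hurwitz,
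\[ g_n\ge|G/G_n|\ge p^n. \]

\begin{construction}\label{locsys}
Choose $y=(y_n)\in\cF_x$, and identify $G$ with $\cF_x$ by $g\mapsto gy$. The geometric fundamental group of $U$ acts by right translations. An element $\sigma\in G_K$ acts by $gy\mapsto{}^\sigma\!g\,\sigma(y)$, where $g\mapsto{}^\sigma\!g$ is its action on deck transformations. So $\pi_1(U,\overline x)$ acts through the group
\[ \cG=\{g\mapsto\alpha(g)h:\ \alpha\in\Aut(G),\ h\in G\}. \]
This is a compact $p$-adic Lie group, so it embeds in some $\GL_r(\Zp)$ \cite[Ch.~7]{DDMS}. We obtain a $\Zp$-local system $\LL$ on $U$.

The kernel of the action of $\cG$ on $G/G_n$ is defined by $\alpha\equiv1\bmod p^n$ and $h\in G_n$. Since the embedding is an analytic immersion, this kernel lies between the congruence subgroups of $\cG\subset\GL_r(\Zp)$ of levels $p^{n+c}$ and $p^{n-c}$.
\end{construction}

Choose a finite map $f_0:X\to\PP^1$ whose fibre through $x$ is reduced and contained in $U$. After enlarging $K$ and changing the coordinate, there is a finite nonempty set $S\subset\OO_K$ such that $S\cup\{\infty\}$ contains $f_0(X\smallsetminus U)$ and the branch points of $f_0$, and such that $f_0(x)\in\OO_K\smallsetminus S$. Shrink $U$ to the preimage of $\mathbb A^1\smallsetminus S$. Let $f_n:X_n\to\PP^1$ be the composite map.

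\begin{lem}\label{towersplit}
The map $f_n$ is $|p|^{n+c}$-split. If $1$ is not a Sen weight of $\End(\LL_z)$ for any closed point $z\in U$, then all $f_n$ are $\varepsilon$-split for a single $\varepsilon>0$.
\end{lem}
\begin{proof}
A finite \'etale cover of a closed disc over $C$ splits after the disc is shrunk by a factor that depends only on the degree and on $p$; see \cite{DR79} and \cite[\S2]{Lut93}. Apply this to one $f_{n_1}$ such that $X_{n_1}$ trivializes $\LL/p^7$ geometrically. We find $\varepsilon_1>0$ with the following property: over the closed disc about any $z$ of radius $\varepsilon_1\min_{a\in S}|z-a|$, the map $f_0$ splits and $\LL/p^7$ is trivial on each component of the preimage. Now apply Lem.~\ref{split}, respectively Prop.~\ref{flat}, to these components.
\end{proof}

\begin{prop}\label{upper}
We have $u(X_n)\le ne+c$.
\end{prop}
\begin{proof}
By Thm.~\ref{sen} applied to $\LL_x$, the group $G_K^{ne+c}$ fixes $y_n$. By Lem.~\ref{towersplit}, Thm.~\ref{homotopy} applies to $f_n$ over $\Kbr$ with $w=ne+c$, if $c$ is large enough. It gives $\gamma=1$ for every $\sigma\in G_K^w$.
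\end{proof}

\subsection{The lower bound}\label{s62}

We first bound the trace of an element of wild inertia in terms of its action on the deck transformations.

\begin{lem}\label{trace}
Suppose that $\pi_1(U_{\Kbar})$ has $N$ topological generators. Put $\Gamma=G/G_n$, and let $\sigma$ lie in wild inertia. For any embedding $\overline{\mathbb Q}_\ell\subset\mathbb C$, we have
\[ |\Tr(\sigma\mid H(X_n))|\le N\,|\Gamma|\,[\Gamma:\Gamma^\sigma]^{-1/2}. \]
\end{lem}
\begin{proof}
The operator $\sigma$ and the group $\Gamma$ generate a finite group of automorphisms of $H(X_n)\otimes\mathbb C$. Fix an invariant Hermitian form. Write $H(X_n)\otimes\mathbb C=\bigoplus_\tau\tau\otimes M_\tau$, where $\tau$ runs over the irreducible representations of $\Gamma$. Then $\dim M_\tau\le\dim H^1(U_{\Kbar},\tau)\le N\dim\tau$.

The operator $\sigma$ permutes the summands. On a summand that it preserves, it has the form $A_\tau\otimes B_\tau$ with both factors unitary. By Schur's relations, the functions $g\mapsto\Tr(\tau(g)A_\tau)$ on $\Gamma$ are orthogonal, and each has squared norm $|\Gamma|$. Therefore
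\[ \sum_{g\in\Gamma}|\Tr(g\sigma)|^2=|\Gamma|\sum_{\tau\simeq{}^\sigma\tau}|\Tr B_\tau|^2\le N^2|\Gamma|^2. \]
There are $[\Gamma:\Gamma^\sigma]$ elements of the form $g=h({}^\sigma h)^{-1}$ with $h\in\Gamma$. For each of them, $g\sigma=h\sigma h^{-1}$ has the same trace as $\sigma$.
\end{proof}

We also need the following theorem, for $K$ finite over $\Qp$.

\begin{thm}[{Shimizu \cite[Thm.~1.1]{Shi18}}]\label{shimizu}
The Sen weights of a $\Qp$-local system on a geometrically connected smooth rigid variety over $K$ are the same at all classical points.
\end{thm}

\begin{proof}[Proof of Thm.~\ref{main}]
For $w>0$, put $h_n(w)=\dim H(X_n)^{G_K^w}$. In view of Prop.~\ref{upper}, the conclusions of (1) follow from the estimate
\begin{equation}\label{goal}
\sum_i\max(ne-u_i,0)=\int_0^{ne}h_n(w)\,dw=O(g_n).
\end{equation}
The conclusions of (2) follow if $u(X_n)$ is bounded. There are three cases.

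\emph{Case 1: inertia has infinite image $A$ in $\Aut(G)$.} Then it has infinite image on $\cF_x$, and we must prove \eqref{goal}. Let $0\le j<n$ and $0<w\le(n-j)e$. By Thm.~\ref{sen} applied to $\Lambda$, the image of $G_K^w$ contains $A_{n-j+c}$. So the elements $\sigma\in G_K^w$ that act trivially on $\Lambda/p^{n-\lfloor j/2\rfloor}\Lambda$ form a subgroup of normalized Haar measure $O(p^{-j/2})$. For any other $\sigma$, the image of $\sigma-1$ on $\Lambda/p^n\Lambda$ has at least $p^{j/2}$ elements, and so $[\Gamma:\Gamma^\sigma]\ge p^{j/2}$. Averaging the trace over $G_K^w$ and using Lem.~\ref{trace}, we get
\[ h_n(w)=O(p^{-j/4}g_n). \]
Summing over $j$ gives \eqref{goal}.

In the remaining cases, we enlarge $K$ so that inertia acts trivially on $G$. Then $X_n\to X$ is Galois over $\Kbr$. By Construction~\ref{locsys}, $\LL/p^{n-c}$ is trivial on $U_{n,\Kbr}$, where $U_n\subset X_n$ is the preimage of $U$. By Thm.~\ref{shimizu}, the number $1$ is a Sen weight of $\End(\LL_z)$ either for all closed points $z\in U$ or for none.

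\emph{Case 2: $1$ is a Sen weight at all closed points.} Then inertia has infinite image on $\LL_x$, hence on $\cF_x$. Let $z$ be a closed point of $U_n$, and put $E=K(z)\Kbr$. There is a nonzero vector $\xi\in\End(\LL_z)\otimes C$ with $\sigma\xi=\chi(\sigma)\xi$ for all $\sigma\in G_E$. Write $\xi$ in a $\Zp$-basis of $\End(\LL_z)$, and let $a$ be a coordinate of largest absolute value. Since $G_E$ acts trivially on $\End(\LL_z)/p^{n-c}$, we have
\[ \sigma(a)/a\equiv\chi(\sigma)\pmod{p^{n-c}}\qquad(\sigma\in G_E). \]
By Lem.~\ref{period}, the different of $K(z)/K$ has valuation at least $ne-c$, with $c$ independent of $z$ and $n$. For large $n$, Thm.~\ref{points} applies with $b=ne-c-1$. It gives
\[ \int_0^{ne}h_n(w)\,dw\le(e+2)(2g_n-2)+2ne+2g_n(c+1)=O(g_n). \]

\emph{Case 3: $1$ is a Sen weight at no closed point.} By Lem.~\ref{towersplit} and Thm.~\ref{homotopy}, there is $w_0$, independent of $n$, with the following property. Each $\sigma\in G_K^{w_0}$ acts on $H(X_n)$ as the element of $G/G_n$ that sends $y_n$ to $\sigma(y_n)$.

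If inertia has finite image on $\cF_x$, then some $G_K^{w}$ with $w\ge w_0$ fixes $y$. Hence $u(X_n)\le w$ for all $n$, which proves (2).

Suppose that the image is infinite, and let $w_0\le w\le(n-j)e$. The group $G_K^w$ acts on $H(X_n)$ through a subgroup $Q\subset G/G_n$ whose order is the size of the orbit $G_K^wy_n$. Thm.~\ref{sen} applied to $\LL_x$ gives $|Q|\ge p^{j-c}$. By Riemann--Hurwitz,
\[ h_n(w)=2g(X_n/Q)\le2+p^{c-j}(2g_n-2). \]
Summing over $j$, and using $h_n(w)\le2g_n$ for $w<w_0$, we obtain \eqref{goal}.
\end{proof}

\subsection{Number fields}\label{s63}

\begin{proof}[Proof of Cor.~\ref{global}]
By Thm.~\ref{main}, the primes above $p$ contribute the stated main term, with an error $O(1)$. It remains to show that every other prime has conductor exponent $O(g_n)$, and that almost all primes are of good reduction for every $X_n$. We may assume that $G$ is uniform and that $x$ is rational.

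Let $\mathfrak q\nmid p$. At $\mathfrak q$, a closed disc has no nontrivial connected Galois \'etale cover of $p$-power degree. So the maps $f_n$ are $\varepsilon$-split for a single $\varepsilon$. Wild inertia at $\mathfrak q$ has finite image in the virtually pro-$p$ group $\cG$, so some ramification group fixes $\cF_x$. Thm.~\ref{homotopy}, applied in the residue characteristic of $\mathfrak q$, shows that the slopes are bounded.

For almost all $\mathfrak q$, the curve $X$ marked by $x$ and $X\smallsetminus U$ has good reduction, and inertia fixes $\cF_x$. Let $\mathfrak q\nmid p$ be such a prime. By the specialization theorem for covers of degree prime to the residue characteristic \cite[Exp.~XIII]{SGA1}, the pointed geometric cover $(X_n,y_n)$ comes from a smooth pointed tame cover over the ring of integers of $\breve F_{\mathfrak q}$. A pointed connected cover has no automorphisms. So the generic fibre of this smooth cover is isomorphic to $X_n$ over $\breve F_{\mathfrak q}$, and the conductor exponent at $\mathfrak q$ is $0$.
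\end{proof}

\end{document}
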